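# A short proof of the FDR asymptotics of the empirical Bayes Cℓ-value and q-value procedures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abraham, Castillo and Roquain studied the spike-and-slab empirical Bayes Cℓ-value and q-value procedures for sparse strong signals. They proved that the FNR vanishes and that the FDR tends to the nominal level, with an excess of order $\log\log(n/s)/\log(n/s)$. We give a short, self-contained proof of these results. It treats both procedures at once, and its only concentration tool is Chebyshev's inequality. It also identifies the leading constant of the excess.

## 1. Setting and previous results

We observe independent $X_i\sim N(\theta_i,1)$, $1\le i\le n$. The indices in $S=\{i:\theta_i\neq0\}$ are *signals*, and the others are *nulls*. For sequences $s=s_n$ and $v=v_n$, put $L=\log(n/s)$ and
$$\Theta(s,v)=\{\theta\in\mathbb R^n:\ |S|=s,\ \ |\theta_i|\ge\sqrt{2L}+v\ \text{ for all } i\in S\}.$$
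A procedure outputs a rejection set $\hat R\subseteq\{1,\dots,n\}$. Its FDR and FNR are the expectations of
$$\mathrm{FDP}=\frac{|\hat R\setminus S|}{1\vee|\hat R|},\qquad \mathrm{FNP}=\frac{|S\setminus\hat R|}{s}.$$

Let $\phi$ be the standard normal density. Under the spike-and-slab prior with weight $w$ and the quasi-Cauchy slab of Johnstone and Silverman, each observation has density $(1-w)\phi+wg$. Here $g$ is the probability density
$$g(x)=(2\pi)^{-1/2}x^{-2}(1-e^{-x^2/2}).$$
Write
$$B(x)=\frac{g(x)}{\phi(x)}=\frac{e^{x^2/2}-1}{x^2},\qquad T_0(y)=\int_{|x|>y}\phi,\qquad T_1(y)=\int_{|x|>y}g .$$
The ℓ-value and q-value functions are
$$\ell_w(x)=\frac{1-w}{1-w+wB(x)},\qquad q_w(y)=\frac{(1-w)T_0(y)}{(1-w)T_0(y)+wT_1(y)}.$$
The estimate $\hat w$ maximises over $[1/n,1]$ the concave log-likelihood
$$\Lambda(w)=\sum_{i=1}^n\log\big(1-w+wB(X_i)\big).$$

Fix a level $t\in(0,1)$. We consider two procedures.

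* **The Cℓ-value procedure** [6, 8]. Let $A(\lambda)$ be the mean of those $\ell_{\hat w}(X_i)$ that are less than $\lambda$, with $A(\lambda)=0$ if there are none. Reject $i$ if $\ell_{\hat w}(X_i)<\hat\lambda$, where $\hat\lambda=\sup\{\lambda\in[0,1]:A(\lambda)\le t\}$.
* **The q-value procedure** [7]. Reject $i$ if $q_{\hat w}(|X_i|)<t$.

Castillo and Roquain [4] proved that the q-value procedure has $\mathrm{FDR}\to t$ and $\mathrm{FNR}\to0$, assuming polynomial sparsity and $v\gtrsim\sqrt L$. The best previous result is the following.

**Theorem A** (Abraham, Castillo and Roquain [1, Theorems 1–3]). *Let $s\to\infty$, $s/n\to0$ and $v\to\infty$. For both procedures the following hold uniformly over $\theta\in\Theta(s,v)$.*

*(i) $\mathrm{FDR}\to t$ and $\mathrm{FNR}\to0$.*

*(ii) Suppose also that $s\ge(\log n)^3$ and $v\ge3\sqrt{\log L}$. Then there are positive constants $C_1,C_2,C_3$, depending on $t$, such that for large $n$*
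$$C_1\frac{\log L}{L}\le \mathrm{FDR}-t\le C_2\frac{\log L}{L},\qquad \mathrm{FNR}\le\frac{C_3}{L}.$$

The only proof of Theorem A that I know is the original one. It uses fifteen lemmas and eleven further estimates imported from [4], and it treats the two procedures separately. Later work treats the plain ℓ-value procedure at the sharp testing boundary [2] and analogous procedures for the horseshoe prior [3].

## 2. What is new

The main contribution is a short proof of Theorem A that uses no result from these papers. It yields the following sharper statement. Put
$$\gamma=\frac{\log L}{2L},\qquad \eta=\frac1L+s^{-1/3}+e^{-v^2/8},\qquad c=\begin{cases}1-t&\text{for C}\ell,\\ t(1-t)&\text{for }q.\end{cases}$$

**Theorem 1.** *Let $s\to\infty$, $s/n\to0$ and $v\to\infty$. There is a constant $C=C(t)$ such that, for all large $n$, all $\theta\in\Theta(s,v)$ and both procedures, with probability at least $1-C\eta$,*
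$$|\mathrm{FDP}-t-c\gamma|\le C\eta\qquad\text{and}\qquad \mathrm{FNP}\le C\eta .$$

**Theorem 1 implies Theorem A.** Since FDP and FNP lie in $[0,1]$, taking expectations gives
$$\mathrm{FDR}=t+c\,\frac{\log L}{2L}+O(\eta),\qquad \mathrm{FNR}=O(\eta).$$
Part (i) follows because $\gamma,\eta\to0$. Under the hypotheses of (ii), $s^{-1/3}\le1/L$ and $e^{-v^2/8}\le L^{-9/8}$. Hence $\eta\le3/L=o(\gamma)$, and (ii) follows. ∎

The constants $c$ appear to be new. As recounted in [1], simulations had suggested that the q-value procedure is the more accurate of the two, yet Theorem A gives both the same rate. Theorem 1 shows that, in the setting of (ii), the excess FDR of the q-value procedure is asymptotically $t$ times that of the Cℓ-value procedure.

**Why the proof is shorter.** As in [1, 4], we locate $\hat w$ through the score and then squeeze a random threshold between deterministic ones. In [1] this is done with four implicitly defined numbers $w_\pm,\lambda_\pm$, whose existence, size and stability take most of the work. Two devices make that analysis unnecessary.

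1. On the nulls, we replace $1-\ell_w(X_i)$ by a truncated likelihood ratio that is *linear in $w$*. The error bound holds pathwise for all relevant $w$, so $\hat w$ can simply be substituted. The resulting formula, (7) below, gives both $\hat w$ and the bias of the cumulative ℓ-values.
2. We index thresholds on $|X_i|$ by the expected number of false discoveries. These thresholds do not depend on $w$, and each procedure reduces to a linear equation in one variable.

Splitting the score where $wB(x)$ is of order one is an idea of Johnstone and Silverman [5], and our truncation point is an explicit substitute for theirs. The treatment of the signals in Step 1 follows [1].

## 3. Proof of Theorem 1

### Preliminaries

Throughout, $n$ is large, implied constants depend only on $t$, and all estimates are uniform in $\theta$. "With high probability" (w.h.p.) means with probability $1-O(\eta)$.

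Let $Z$ be a sum of independent $[0,1]$-valued variables whose second moments add up to $O(s)$. Chebyshev's inequality and $\eta^3\ge1/s$ give $P(|Z-EZ|>s\eta)=O(1/(s\eta^2))=O(\eta)$. Thus
$$Z=EZ+O(s\eta)\quad\text{w.h.p.}\tag{1}$$
We apply (1) to a bounded number of sums and work on the intersection of the resulting events.

The power series of $B$ shows that $B\ge1/2$ and that $B$ is even and strictly increasing in $|x|$. So for $0<w<1$, the function $\ell_w$ is strictly decreasing in $|x|$. The ratio $T_1(y)/T_0(y)$ is the mean of $B(X)$ given $|X|>y$, for $X\sim N(0,1)$. It therefore increases with $y$, and $q_w$ is decreasing.

We need three facts from calculus. As $x\to\infty$,
$$T_0(x)\asymp\frac{e^{-x^2/2}}x,\qquad T_1(x)=\frac{\sqrt{2/\pi}}x\big(1+O(e^{-x^2/2})\big),\qquad \int_{-x}^xB^2\phi\asymp\frac{e^{x^2/2}}{x^5}.\tag{2}$$
The first is Mills' ratio, and the second is immediate from the formula for $g$. The third follows from l'Hôpital's rule, since $B(x)^2\phi(x)\sim(2\pi)^{-1/2}x^{-4}e^{x^2/2}$.

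Define
$$z=\sqrt{2L+\log L},\qquad w_*=\frac{s}{nT_1(z)},\qquad W=[w_*/2,\,2w_*].$$
Since $s/n=e^{-L}$ and $e^{z^2/2}=\sqrt L\,e^L$, (2) gives
$$w_*\sim\sqrt{\pi L}\,e^{-L},\qquad w_*B(z)\to\sqrt\pi/2<1.\tag{3}$$
In particular $W\subset[e^{-L},1)\subset[1/n,1)$ and $w_*=O(\eta)$. We write $p_w=1-\ell_w$.

### Step 1. The signals

Let $a=\sqrt{2L}$ and $b=a+v/2$, and let $N$ be the number of signals with $|X_i|\le b$. The Gaussian tail bound gives $EN\le se^{-v^2/8}$. If $|x|>b$ and $w\in W$, then
$$\ell_w(x)\le\frac{e^L}{B(b)}\le2b^2e^{L-b^2/2}=2b^2e^{-av/2}\,e^{-v^2/8}\le e^{-v^2/8},$$
because $av/2\ge b\to\infty$. By (1), w.h.p.
$$N=O(s\eta)\qquad\text{and}\qquad\sum_{i\in S}\ell_w(X_i)\le N+se^{-v^2/8}=O(s\eta)\quad\text{for all }w\in W.\tag{4}$$

### Step 2. The nulls

For $i\notin S$ put
$$Y_i=w_*B(X_i)\mathbf 1\{|X_i|\le z\},\qquad D_i=Y_i^2+\mathbf 1\{|X_i|>z\}.$$
Both lie in $[0,1]$, by (3). We claim that
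$$\Big|p_w(X_i)-\frac w{w_*}Y_i\Big|\le8D_i\qquad\text{for all }0<w\le2w_*.\tag{5}$$
If $|X_i|>z$, the left side is at most $1=D_i$. If $|X_i|\le z$, write $B=B(X_i)$. Since $B\ge1/2$, the left side is
$$\Big|\frac{wB}{1-w+wB}-wB\Big|=\frac{w^2B\,|1-B|}{1-w+wB}\le2w^2B^2\le8Y_i^2 .$$
This proves (5).

By (2) and (3),
$$ED_i=w_*^2\int_{-z}^zB^2\phi+T_0(z)\ \asymp\ Le^{-2L}\cdot\frac{e^L}{L^2}+\frac{e^{-L}}L\ \asymp\ \frac s{nL}.\tag{6}$$
Hence, by (1), $\sum_{i\notin S}D_i=O(s\eta)$ w.h.p.

Now fix a deterministic $y\in[0,z]$. Since $B\phi=g$,
$$E\big[Y_i\mathbf 1\{|X_i|>y\}\big]=w_*\big(T_1(y)-T_1(z)\big).$$
As $Y_i^2\le D_i$, (6) allows us to apply (1) to the sum of these variables. Together with (5), this shows that w.h.p.
$$\boxed{\ \sum_{i\notin S,\ |X_i|>y}p_w(X_i)=nw\big(T_1(y)-T_1(z)\big)+O(s\eta)\quad\text{for all }0<w\le2w_*.\ }\tag{7}$$
Here we replaced the number of nulls $n-s$ by $n$, at a cost of at most $sw=O(s\eta)$.

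### Step 3. The estimated weight

Differentiating $\Lambda$ gives the usual score identity for a mixing weight:
$$w(1-w)\Lambda'(w)=\sum_{i=1}^np_w(X_i)-nw .$$
For the signals we use (4). For the nulls we use (7) with $y=0$, where $T_1(0)=1$. Then w.h.p., for all $w\in W$,
$$w(1-w)\Lambda'(w)=s-nwT_1(z)+O(s\eta)=s\Big(1-\frac w{w_*}+O(\eta)\Big).$$
This is positive at $w_*/2$ and negative at $2w_*$. By concavity, $\hat w\in W$ and $\Lambda'(\hat w)=0$. Therefore
$$\hat w=w_*\big(1+O(\eta)\big).\tag{8}$$
In particular, (4) and (7) apply with $w=\hat w$.

### Step 4. A fixed threshold

Let $R(y)=\{i:|X_i|>y\}$. Each procedure has its own estimate $Q(y)$ of the FDP of $R(y)$:

* for Cℓ, $Q(y)=A(\ell_{\hat w}(y))$, which is the mean of $\ell_{\hat w}(X_i)$ over $i\in R(y)$;
* for $q$, $Q(y)=q_{\hat w}(y)$.

The function $A$ is nondecreasing, and $\ell_{\hat w}$ and $q_{\hat w}$ are decreasing on $[0,\infty)$. So for both procedures
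$$Q(y)<t\ \Rightarrow\ R(y)\subseteq\hat R,\qquad\qquad Q(y)>t\ \Rightarrow\ \hat R\subseteq R(y).\tag{9}$$

Put $r=t/(1-t)$ and $I=[r/2,2r]$. For a deterministic $k\in I$, define $y_k$ by
$$nT_0(y_k)=ks.$$
All estimates in this step are uniform in $k$.

By (2), $y_k^2+2\log y_k=2L+O(1)$. Hence $y_k^2\sim2L$, and then $y_k^2=2L-\log L+O(1)$. It follows that $y_k<a\le\min(b,z)$ and $z^2/y_k^2=1+2\gamma+O(1/L)$. Using (2) again, and $\gamma^2=O(1/L)$,
$$\frac{T_1(y_k)}{T_1(z)}=\frac z{y_k}+O(1/L)=1+\gamma+O(1/L).$$
With (8), this gives
$$n\hat wT_1(z)=s\big(1+O(\eta)\big),\qquad n\hat wT_1(y_k)=s\big(1+\gamma+O(\eta)\big).\tag{10}$$

The number of nulls in $R(y_k)$ has mean $(1-s/n)ks$, and $R(y_k)$ misses at most $N$ signals. By (1) and (4), w.h.p.
$$|R(y_k)\setminus S|=s\big(k+O(\eta)\big),\qquad|R(y_k)\cap S|=s\big(1+O(\eta)\big).\tag{11}$$
Write $\ell_{\hat w}=1-p_{\hat w}$ on the nulls. Then (4), (7), (10) and (11) give, w.h.p.,
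$$\sum_{i\in R(y_k)}\ell_{\hat w}(X_i)=|R(y_k)\setminus S|-n\hat w\big(T_1(y_k)-T_1(z)\big)+O(s\eta)=s\big(k-\gamma+O(\eta)\big).$$

For Cℓ, divide this sum by $|R(y_k)|$. For $q$, insert $nT_0(y_k)=ks$, (10) and $\hat w=O(\eta)$ into the definition of $q_{\hat w}$. In both cases, w.h.p.
$$Q(y_k)=h(k)+O(\eta),\qquad\text{where}\quad h(k)=\begin{cases}\dfrac{k-\gamma}{1+k}&\text{for C}\ell,\\[2ex]\dfrac k{1+k+\gamma}&\text{for }q.\end{cases}\tag{12}$$

### Step 5. Conclusion

The solution of $h(k_0)=t$ is
$$k_0=\frac{t+\gamma}{1-t}\quad\text{for C}\ell,\qquad\qquad k_0=\frac{t(1+\gamma)}{1-t}\quad\text{for }q.$$
In both cases $k_0\to r$, and $h'\ge(2+2r)^{-2}$ on $I$.

Choose $K=K(t)$ larger than $(2+2r)^2$ times the implied constant in (12), and put $k_\pm=k_0\pm K\eta$. For large $n$ both numbers lie in $I$. By (12), w.h.p. $Q(y_{k_-})<t<Q(y_{k_+})$, and so by (9)
$$R(y_{k_-})\subseteq\hat R\subseteq R(y_{k_+}).$$
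Hence $\mathrm{FNP}\le N/s=O(\eta)$. By (11), $\hat R$ contains $s(k_0+O(\eta))$ nulls and $s(1+O(\eta))$ signals. Therefore
$$\mathrm{FDP}=\frac{k_0}{1+k_0}+O(\eta).$$
Finally,
$$\frac{k_0}{1+k_0}=t+\frac{(1-t)\gamma}{1+\gamma}\quad\text{for C}\ell,\qquad\qquad\frac{k_0}{1+k_0}=t+\frac{t(1-t)\gamma}{1+t\gamma}\quad\text{for }q.$$
Both expressions equal $t+c\gamma+O(\gamma^2)$, and $\gamma^2=O(\eta)$. This proves Theorem 1. ∎

## 4. Two complements

Neither of these is needed for Theorem A.

### 4.1. The remarks to Theorem 2 of [1]

It is remarked in [1] that the bounds in Theorem A(ii) hold for the FDP and FNP themselves, with probability $1-o(\gamma)$. This is contained in Theorem 1.

It is also remarked there that $s\ge\beta(\log n)^2/\log\log n$ suffices in (ii), for a large constant $\beta=\beta(t)$. To recover this, replace Chebyshev's inequality in (1) by Bernstein's:
$$P(|Z-EZ|>u)\le2\exp\Big(-\frac{u^2}{2\operatorname{Var}Z+2u/3}\Big).$$
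Take $u$ to be a large multiple of $\sqrt{s\log s}$. Then (1), and with it the whole proof, holds with $\sqrt{(\log s)/s}$ in place of $s^{-1/3}$ in $\eta$. The exceptional probability becomes $O(1/s)$.

For large $n$, the assumption on $s$ implies $s\ge\beta L^2/\log L$, and hence $(\log s)/s\le8\gamma^2/\beta$. If $\beta$ is large and $v\ge3\sqrt{\log L}$, we obtain
$$c\gamma/2\le\mathrm{FDR}-t\le2c\gamma,\qquad \mathrm{FNR}\le EN/s+O(1/s)=O(1/L).$$

### 4.2. Signals at the boundary

For fixed $v\in\mathbb R$, the closing remark of [1, Section 6] bounds the limiting FDR by a constant multiple of $t$. The authors expect the sharp constant to exceed $1$. The proof above shows that it equals $1$.

**Proposition 2.** *Fix $v\in\mathbb R$, and let $s\to\infty$ and $s/n\to0$. For both procedures, $\mathrm{FDR}\to t$ uniformly over $\Theta(s,v)$.*

*Proof.* Implied constants may now depend on $v$ as well. Put $d=L^{-1/4}$ and redefine $\eta=d+s^{-1/3}$. Then (1) and Step 2 are unchanged, and $\gamma=O(\eta)$. With $\Phi$ the standard normal distribution function, let
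$$\mu=\frac1s\sum_{i\in S}P(|X_i|>a)\in[\Phi(v),1].$$
Take $W=[\mu w_*/2,2w_*]$ and $I=[\mu r/2,2r]$.

Each $|X_i|$ has density at most $1$. By (1), w.h.p. there are $s(\mu+O(\eta))$ signals with $|X_i|>a$, and only $O(s\eta)$ signals with $|X_i|\in[a-d,a+d]$.

For $w\in W$, (3) gives $wB(a\pm d)\asymp L^{-1/2}e^{\pm ad}$, where $ad=\sqrt2\,L^{1/4}$. Hence $\ell_w(x)=O(\eta)$ for $|x|>a+d$, and $p_w(x)=O(\eta)$ for $|x|<a-d$. It follows that
$$\sum_{i\in S}p_w(X_i)=s\big(\mu+O(\eta)\big)\quad\text{for all }w\in W.$$
Step 3 now gives $w(1-w)\Lambda'(w)=s(\mu-w/w_*+O(\eta))$ on $W$, so $\hat w=w_*(\mu+O(\eta))$.

For $k\in I$ we have $|y_k-a|=O((\log L)/\sqrt L)$, which is less than $d$. So w.h.p. $R(y_k)$ contains $s(k+O(\eta))$ nulls and $s(\mu+O(\eta))$ signals, and the ℓ-values of these signals sum to $O(s\eta)$. Both quantities in (10) become $s(\mu+O(\eta))$. Thus (12) holds for both procedures with $h(k)=k/(\mu+k)$.

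The derivative of this $h$ is bounded away from zero on $I$, and $h(k_0)=t$ for $k_0=\mu r$. The sandwich of Step 5 gives, w.h.p.,
$$\mathrm{FDP}=\frac{k_0}{\mu+k_0}+O(\eta)=t+O(\eta).$$
Taking expectations completes the proof. ∎
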